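\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rmi}{{\rm i}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[The critical exponent for rough unbounded perturbations]{The critical growth exponent for the 1-d Schr\"odinger equation with rough unbounded perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
\rmi\partial_t\psi=-\partial_x^2\psi+V(x)\psi+\epsilon W(x,\omega t)\psi,\qquad x\in\R,\quad\omega\in\R^n,
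\]
where $V(x)\asymp|x|^{2\ell}$ at infinity and $W=O(|x|^\beta)$ is smooth in time and only measurable in $x$. Without further structure in $x$, stability was known for $\beta\le\ell-1$. We prove that for $\ell\ge2$ the critical exponent is $\frac{4\ell-2}3$. Below it, for every $\epsilon$ and $\omega$, the energy grows more slowly than any power of $t$, and the time periodic equation is reducible for almost every $\omega$. Above it, an explicit smooth $W$ produces polynomial growth and absolutely continuous Floquet spectrum for every $\omega\ne0$. The main tool is a new theorem on spectral gaps that survive perturbations much larger than the level spacing.
\end{abstract}
\maketitle

\section{Introduction of the Main Results}
\subsection{Main results}
We ask how fast a perturbation may grow at infinity before it destroys the stability of the equation
\begin{equation}\label{eq}
\begin{aligned}
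&\rmi\partial_t\psi=H(\omega t)\psi,\qquad x\in\R,\quad\omega\in\R^n;\\
&H(\phi):=H_0+\epsilon W(x,\phi),\qquad H_0:=-\partial_x^2+V(x),\quad\epsilon\in\R.
\end{aligned}
\end{equation}
We write $\la x\ra=\sqrt{1+x^2}$, and $f\asymp g$ means that $f/g$ lies between two positive constants. The norm of $L^2(\R)$ is $\|\cdot\|$. The energy space $\HH^1$ has the norm $\|\psi\|_1^2=\|\psi'\|^2+\|\la x\ra^\ell\psi\|^2$. Throughout, $\ell>1$ and $0\le\beta<2\ell$. The assumptions are the following.

\smallskip\noindent
A1: $V$ is real and smooth, $|V^{(k)}(x)|\le C_k\la x\ra^{2\ell-k}$ for all $k\ge0$, and $xV'(x)\ge c|x|^{2\ell}$ for large $|x|$, with $c>0$.

\smallskip\noindent
A2: $W:\R\times\T^n\to\R$ is measurable in $x$ and smooth in $\phi$, and $|\partial_\phi^\alpha W(x,\phi)|\le C_\alpha\la x\ra^\beta$ for all $\alpha$.

\smallskip\noindent
Let $U(t,s)$ be the propagator of \eqref{eq}. When $n=1$ and $\omega\ne0$, let $T=2\pi/|\omega|$ and let $\U=U(T,0)$ be the monodromy operator. Set
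\[
\beta_*:=\frac{4\ell-2}{3}.
\]
Note that $\min\{\beta_*,2\ell-2\}=\beta_*$ exactly when $\ell\ge2$.

\begin{Theorem}\label{thm1}
Assume A1, A2 and $\beta<\min\{\beta_*,2\ell-2\}$. For all $\epsilon\in\R$, $\omega\in\R^n$ and $\delta>0$ there is $C$ such that
\[
\|U(t,0)\psi\|_1\le C\la t\ra^\delta\|\psi\|_1,\qquad t\in\R,\quad\psi\in\HH^1.
\]
\end{Theorem}

\begin{Theorem}\label{thm2}
Assume A1, A2, $\beta<\min\{\beta_*,2\ell-2\}$ and $n=1$. Let $\epsilon\in\R$ be arbitrary.

(i) For every $\omega\ne0$, $\U$ has no absolutely continuous spectrum.

(ii) For almost every $\omega$, equation \eqref{eq} is reducible. More precisely,
\[
U(t,0)=\Psi(\omega t)e^{-\rmi tH_\infty}\Psi(0)^{-1},\qquad H_\infty=\mathrm{diag}\{\lambda_j^\infty\},
\]
where $H_\infty$ is real and diagonal in the eigenbasis of $H_0$, the operators $\Psi(\phi)$, $\phi\in\T$, are unitary and strongly continuous on $L^2$, and $\Psi(\phi)^{\pm1}$ are uniformly bounded on $\HH^1$. In particular $\U$ has pure point spectrum and $\|U(t,0)\psi\|_1\le C\|\psi\|_1$ for all $t$.
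\end{Theorem}

Each of these conclusions can fail as soon as $\beta>\beta_*$.

\begin{Theorem}\label{thm3}
Assume A1. Let $\beta_*<\beta<2\ell-1$, $\ 2\ell-\beta\le\sigma<1+\frac\beta2$, $\ \kappa>0$, $\epsilon\ne0$, and
\begin{equation}\label{belt}
W(x,\phi)=\la x\ra^\beta\cos\big(\kappa x\la x\ra^{\sigma-1}-\phi\big),\qquad\phi\in\T.
\end{equation}
If $\sigma=2\ell-\beta$, assume also $|\epsilon|\kappa\ge2\sup_x\la x\ra^{1-2\ell}|V'(x)|$. Then for every $\omega\ne0$ equation \eqref{eq} has a solution with
\[
\|\psi(t)\|_1\asymp t^{\ell/\sigma}\qquad\text{as }t\to+\infty,
\]
and the absolutely continuous spectrum of $\U$ is the whole unit circle.
\end{Theorem}

\begin{remark}
The interval for $\sigma$ is nonempty precisely because $\beta>\beta_*$. The choice $\sigma=2\ell-\beta$ attains the a priori upper bound \eqref{apriori} below. Thus for $\ell\ge2$, and in particular for every confining polynomial of degree at least four, the worst growth in the class A2 jumps at $\beta_*$ from subpolynomial to the fastest possible rate. For example,
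\[
-\partial_x^2+x^4+\epsilon\la x\ra^\beta\cos(x\la x\ra-\omega t),\qquad\epsilon\ne0,
\]
is reducible for almost every $\omega$ if $\beta<2$. If $2<\beta<3$, it has a solution with $\|\psi(t)\|_1\asymp t$ for every $\omega\neq0$.
\end{remark}

\begin{remark}
For small $\epsilon$, analytic time dependence and most $\omega\in\R^n$, Bambusi and Graffi \cite{BG} proved reducibility when $\beta<\ell-1$, and Liu and Yuan \cite{LY} reached $\beta=\ell-1$. The bound $\la t\ra^\delta$ of Maspero and Robert \cite{MR} also requires $\beta<\ell-1$. At $\beta=\ell-1$ the perturbation is as large as the level spacing of $H_0$. The earlier results beyond this point use structure in $x$. Symbols are treated in \cite{BamI,BamII,BM,BGMR}. Liang and Wang \cite{LW}, whose paper is our starting point, treat $\la x\ra^\beta W(\nu x,\omega t)$ with $W$ smooth and odd in its first variable and
\[
\beta<\min\Big\{\ell-\tfrac23,\ \tfrac12\big(\sqrt{4\ell^2-2\ell+1}-1\big)\Big\}.
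\]
\end{remark}

\begin{remark}
We do not decide the endpoint $\beta=\beta_*$, nor the dynamics for $2\ell-2\le\beta<\beta_*$ when $1<\ell<2$. For $n\ge2$ we prove slow growth and not reducibility. The transformation $\Psi$ is not claimed to be close to the identity.
\end{remark}

We recall some further related work. Absence of absolutely continuous spectrum and slow energy growth for bounded perturbations of operators with increasing gaps go back to Howland, Joye and Nenciu \cite{How,Joye,Nen}. See \cite{DS} for pure point spectrum at small coupling. Perturbations with phases $|x|^\sigma$ were studied for the harmonic oscillator, in a stable regime, in \cite{XLWL}. The unstable examples in \cite{GY,Del,Mas} use resonant frequencies, whereas Theorem \ref{thm3} holds at all nonzero frequencies. Its mechanism, transport by a moving well, is familiar in physics; see for instance \cite{MTM}.

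\subsection{A new estimate on spectral gaps}
Let $\lambda_1(\phi)<\lambda_2(\phi)<\cdots$ be the eigenvalues of $H(\phi)$. At energy $X^{2\ell}$ the unperturbed spacing is of order $X^{\ell-1}$, while the perturbation can move an eigenvalue by $X^\beta$. The next theorem says that some gaps nevertheless stay open for all $\phi$ simultaneously. It is sharp for every $\ell>1$.

\begin{Theorem}\label{gap}
(i) Assume A1, A2 and $\beta<\beta_*$, and let $\epsilon\in\R$. There is $c>0$ such that for every large $\E$ there is an index $j$ with
\[
\tfrac12\E\le\lambda_j(\phi)<\lambda_{j+1}(\phi)\le3\E,\qquad
\lambda_{j+1}(\phi)-\lambda_j(\phi)\ge c\,\E^{\frac{\ell-1}{2\ell}},\qquad\forall\,\phi\in\T^n.
\]
(ii) Under the assumptions of Theorem \ref{thm3}, $\min_\phi(\lambda_{j+1}(\phi)-\lambda_j(\phi))=O(j^{-K})$ for every $K$.
\end{Theorem}

The exponent comes from the turning points. Near them an eigenfunction varies on the Airy length $a=X^{-(2\ell-1)/3}$, and $a^{-2}=X^{\beta_*}$. A perturbation larger than $a^{-2}$ can dig a well in the slope of $V$ that holds a quantum state. A smaller one reflects little of a wave, on average over the energy. We prove this with Pr\"ufer variables and an $L^2$ estimate in the energy. The idea of such averaging comes from the theory of slowly decaying potentials \cite{CK,DK}.

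Section \ref{sec2} derives Theorems \ref{thm1} and \ref{thm2} from Theorem \ref{gap}(i), which is proved in Section \ref{sec3}. Section \ref{sec4} proves Theorem \ref{thm3} and Theorem \ref{gap}(ii).

\section{Stability and Reducibility}\label{sec2}
\subsection{Setting}
In Sections \ref{sec2} and \ref{sec3} we absorb $\epsilon$ into $W$. Adding a constant to $V$ changes $U$ by a scalar phase. So we may assume that $V$ and $V+W$ are both $\ge1$ and $\asymp\la x\ra^{2\ell}$. Then $\la\psi,H(\phi)\psi\ra\asymp\|\psi\|_1^2$, and comparison with the harmonic oscillator gives $\lambda_j(\phi)\ge cj$.

For $u\in C_c^\infty$ one has $\|H_0u\|^2\ge\|u''\|^2+\|Vu\|^2-\int V''|u|^2$. Since $V''$ and $W$ are $o(V)$ at infinity, all $H(\phi)$ are self-adjoint on $D(H_0)$, and $\|\la x\ra^{2\ell}u\|\le C\|H(\phi)u\|$. For $X\ge1$ and $\E=X^{2\ell}$ we have $\la x\ra^\beta\le X^\beta(1+\E^{-1}\la x\ra^{2\ell})$. Hence
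\begin{equation}\label{rel}
\la x\ra^\beta\le CX^\beta(1+\E^{-1}H(\phi)),\qquad
\|\la x\ra^\beta u\|\le CX^\beta\big(\|u\|+\E^{-1}\|H(\phi)u\|\big),
\end{equation}
the first inequality being one of quadratic forms.

As $H(\omega t)$ has constant domain and is smooth in $t$, the unitary propagator exists and preserves $D(H_0)$ \cite[Section X.12]{RS}. For a normalized solution, H\"older's inequality gives $|\frac d{dt}\la\psi,H\psi\ra|\le C\la\psi,H\psi\ra^{\beta/2\ell}$. Therefore, for any $\beta<2\ell$,
\begin{equation}\label{apriori}
\|U(t,s)\psi\|_1\le C\la t-s\ra^{\frac{\ell}{2\ell-\beta}}\|\psi\|_1.
\end{equation}

Assumption A2 becomes weaker as $\beta$ increases. So in the rest of this section we may suppose $\ell-1<\beta<\min\{\beta_*,2\ell-2\}$. Put
\[
\E_m=X_m^{2\ell}=10^m,\qquad\Delta_m=X_m^{\ell-1},\qquad g_m=X_m^\beta/\Delta_m\ge1.
\]
Then $g_m/\Delta_m=X_m^{\beta-2\ell+2}$ is a negative power of $\E_m$, and
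\begin{equation}\label{gsmall}
g_m^2\le X_m^{-2}\E_m.
\end{equation}
Let $j_m\le C\E_m$ be the index given by Theorem \ref{gap}(i) for $\E=\E_m$. We consider two sets of indices, the \emph{low cluster} $\{j\le j_m\}$ and the \emph{band} $\{j_{m+1}<j\le j_{m+3}\}$. The eigenvalues in each are separated from the others by at least $c\Delta_m$.

\subsection{Iteration}
We use the adiabatic iteration of \cite{Joye,Nen,MR}. Let $\omega$ range over a compact set, and let $\partial$ denote derivatives in $(\phi,\omega)$. Fix one of the two sets of indices and drop the subscript $m$. For a smooth family of bounded operators, write $F=\OO(r)$ if
\[
\|\partial^\alpha F\|\le C_\alpha\,r\,g^{|\alpha|}\quad\text{for all }\alpha,\text{ uniformly in }m.
\]
Let $G=\OO(g)$ be self-adjoint. As $g=o(\Delta)$, the gaps of $H$ persist in $H-G$ for large $m$. Let $P$ be the spectral projection of $H-G$ for the chosen indices, and put
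\[
G^+:=\rmi[\omega\cdot\partial_\phi P,P].
\]

\begin{lemma}\label{iter}
For every $K\ge1$ and all $m\ge m_0(K)$ there is a self-adjoint $G=\OO(g)$ with $G^+=\OO(g)$ and $\|G^+-G\|\le\E^{-K}$.
\end{lemma}
\begin{proof}
Take any self-adjoint $G=\OO(g)$. We estimate derivatives at a given point $\phi$. Let $\rho_\pm$ be the midpoints of the two gaps of $H(\phi)$ bounding the chosen eigenvalues, with $\rho_-=-\E$ for the low cluster. Let $\Gamma$ be the circle with diameter $[\rho_-,\rho_+]$; it stays fixed while we differentiate. For $z\in\Gamma$ set
\[
R=(z-H+G)^{-1},\qquad d(z)=\Delta+\min_\pm|z-\rho_\pm|.
\]
Then $\|R\|\le C/d$, $\|HR\|\le C\E/d$ and $\oint_\Gamma d^{-2}|dz|\le C/\Delta$. By \eqref{rel}, $\|\la x\ra^\beta R\|\le CX^\beta/d$. Since $X^\beta=g\Delta$ and $1\le g\le\Delta$, we obtain
\[
\|(\partial^\alpha(H-G))R\|\le C_\alpha g^{|\alpha|}\Delta/d,\qquad\alpha\ne0.
\]
Differentiating $\partial R=R\,(\partial(H-G))R$ repeatedly gives $\|\partial^\alpha R\|\le C_\alpha g^{|\alpha|}\Delta/d^2$ for $\alpha\ne0$. In particular $R=\OO(1/d)$. From $P=\frac1{2\pi\rmi}\oint R\,dz$ and $\|P\|=1$ we get $P=\OO(1)$, and so $G^+=\OO(g)$.

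Now let $G_1,G_2=\OO(g)$ with $G_1-G_2=\OO(r)$. Then
\[
P_1-P_2=\frac1{2\pi\rmi}\oint R_1(G_2-G_1)R_2\,dz=\OO(r/\Delta),
\]
and hence $G_1^+-G_2^+=\OO(rg/\Delta)$. Start from $G=0$ and apply $G\mapsto G^+$ a fixed number $k$ of times. The result satisfies $G^+-G=\OO(g(g/\Delta)^k)$. It remains to take $k$ large.
\end{proof}

Take $G$ from Lemma \ref{iter}. The operator $\mathcal L=(H-G)P+G^+$ is bounded, self-adjoint and smooth in $(\phi,\omega)$. Define the unitary $Y(t)$ by $\rmi\dot Y=\mathcal L(\omega t)Y$, $Y(0)=1$.

\begin{lemma}\label{adiab}
One has $Y(t)P(0)=P(\omega t)Y(t)$ and $\|(U(t,0)-Y(t))P(0)\|\le|t|\E^{-K}$. In particular
\begin{equation}\label{leak}
\|(1-P(\omega t))U(t,0)\psi\|\le\|(1-P(0))\psi\|+\min\{1,|t|\E^{-K}\}\|\psi\|.
\end{equation}
\end{lemma}
\begin{proof}
Differentiating $P^2=P$ gives $P\dot PP=0$ and $[[\dot P,P],P]=\dot P$. So $[\mathcal L,P]=\rmi\dot P$, and $Y^*PY$ is constant. The range of $P$ lies in $D(H_0)$, and $(\mathcal L-H)P=(G^+-G)P$. Duhamel's formula gives the estimate.
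\end{proof}

From now on $P_m$ denotes the projection $P$ for the low cluster, and $B_m$ the one for the band. Sums over $m$ run over $m\ge m_0(K)$.

\begin{lemma}\label{norms}
Uniformly in $\phi$,
\begin{align}
\|\psi\|_1^2&\asymp\|\psi\|^2+\sum_m\E_m\|(1-P_m)\psi\|^2,\label{n1}\\
\|\psi\|_1^2&\le C\|\psi\|^2+C\sum_m\E_m\|B_m\psi\|^2.\label{n2}
\end{align}
\end{lemma}
\begin{proof}
Let $\chi_m=\one_{[40\E_m,400\E_m)}(H)$. The low cluster of $H$ lies below $3\E_m$, and its complement lies above $\E_m/2$. The complement of the band avoids $(30\E_m,500\E_m)$. Passing to $H-G$ moves the eigenvalues by $O(g_m)$. So Lemma \ref{angle} gives
\[
\|(1-P_m)\one_{[0,\E_m/4]}(H)\|+\|\chi_mP_m\|+\|\chi_m(1-B_m)\|\le Cg_m/\E_m.
\]
Up to errors $Cg_m\E_m^{-1}\|\psi\|$, it follows that
\[
\|\chi_m\psi\|\le\|(1-P_m)\psi\|\le\|\one_{(\E_m/4,\infty)}(H)\psi\|,\qquad\|\chi_m\psi\|\le\|B_m\psi\|.
\]
Square, multiply by $\E_m$ and sum. The errors are summable by \eqref{gsmall}, and the intervals $[40\E_m,400\E_m)$ tile a half-line. The spectral theorem gives both claims.
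\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
By \eqref{n1} and \eqref{leak},
\[
\|U(t,0)\psi\|_1^2\le C\|\psi\|_1^2+C\|\psi\|^2\sum_m\E_m\min\{1,t^2\E_m^{-2K}\}\le C\la t\ra^{1/K}\|\psi\|_1^2.
\]
Since $K$ is arbitrary, the theorem follows.\qed

\subsection{Proof of Theorem \ref{thm2}}
Replacing $W(x,\phi)$ by $W(x,-\phi)$ if necessary, we assume $\omega>0$. We take $K=5$. The projections $P_m,B_m$ are evaluated at $\phi=0$ unless stated otherwise.

\smallskip\noindent
{\bf Absence of absolutely continuous spectrum.} If (i) fails, some unit vector $\psi$ has a spectral measure with bounded density. By Parseval's identity, $\sum_k|\la f,\U^k\psi\ra|^2\le C\|f\|^2$ for all $f$. Hence
\[
\sum_k\|P_m\U^k\psi\|^2\le C\operatorname{rank}P_m\le C\E_m.
\]
On the other hand, $P_m\to1$ strongly by \eqref{n1}. For large $m$, \eqref{leak} then gives $\|P_m\U^k\psi\|\ge\frac12$ whenever $|k|T\le\E_m^5/4$. This is a contradiction.

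\smallskip\noindent
{\bf Separation of the Floquet eigenvalues.} Let $\tau=1/\omega$ range over a compact interval of $(0,\infty)$. For either set of indices, $M:=Y(T)$ commutes with $P(0)$. In the variable $\phi=\omega t$ we have $\rmi\partial_\phi Y=\tau\mathcal LY$. Therefore
\begin{equation}\label{speed}
\rmi M^*\partial_\tau M=\int_0^{2\pi}Y^*(\mathcal L-\omega\partial_\omega\mathcal L)Y\,d\phi.
\end{equation}
Since $P(\partial_\omega P)P=0$ and $H-G$ commutes with $P$, we have $P\,\partial_\omega((H-G)P)\,P=-P(\partial_\omega G)P$. Thus at every $\phi$, in operator norm,
\begin{equation}\label{speed2}
P(\mathcal L-\omega\partial_\omega\mathcal L)P=P(H-G)P+O(g^2).
\end{equation}
The error is $o(\E_m)$ by \eqref{gsmall}.

Choose isometries $F(\tau)$ from $\mathbb C^{\operatorname{rank}P}$ onto the range of $P=P(0)$ by solving $\partial_\tau F=[\partial_\tau P,P]F$. Then $F^*\partial_\tau F=0$. The unitary matrix $Z=F^*MF$ satisfies $MF=FZ$, and differentiating this gives $Z^*\partial_\tau Z=F^*M^*(\partial_\tau M)F$.

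Write $M_1,Z_1$ for the low cluster and $M_2,Z_2$ for the band. The band of $H$ lies in $[5\E_m,3000\E_m]$. By \eqref{speed}, \eqref{speed2} and Lemma \ref{adiab}, for large $m$,
\[
-C\E_m\le\rmi Z_1^*\partial_\tau Z_1\le7\pi\E_m,\qquad9\pi\E_m\le\rmi Z_2^*\partial_\tau Z_2\le C\E_m.
\]
Hence $Z=Z_2\otimes\overline{Z_1}$ has size at most $C\E_m^2$ and satisfies $\E_m\le\rmi Z^*\partial_\tau Z\le C\E_m$. By Lemma \ref{meas},
\begin{equation}\label{sep}
\operatorname{dist}(\operatorname{spec}Z_1,\operatorname{spec}Z_2)>\E_m^{-3}
\end{equation}
outside a set of $\tau$ of measure $O(\E_m^{-1}\log\E_m)$. By the Borel--Cantelli lemma, for almost every $\omega$, \eqref{sep} holds for all large $m$. Fix such an $\omega$.

\smallskip\noindent
{\bf Boundedness of the energy.} Lemma \ref{adiab} gives
\[
\|(\U-M_1)P_m\|\le T\E_m^{-5},\qquad\|(\U-M_2)B_m\|\le T\E_m^{-5}.
\]
As $M_2$ is unitary and commutes with $B_m$, the second bound is equivalent to $\|B_m\U-M_2B_m\|\le T\E_m^{-5}$. For $k\in\Z$ let $S_k=B_m\U^kP_m$. Both $M_2S_k$ and $S_kM_1$ are within $T\E_m^{-5}$ of $S_{k+1}$. Write $S_k$ in eigenbases of $M_1$ and $M_2$ on the ranges of $P_m$ and $B_m$. Then \eqref{sep} gives, in Hilbert--Schmidt norm,
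\[
\|S_k\|_{HS}\le\E_m^3\|M_2S_k-S_kM_1\|_{HS}\le2T\E_m^{-2}(\operatorname{rank}P_m)^{1/2}\le C\E_m^{-1}.
\]
This bound does not depend on $k$. So for all large $m$,
\[
\|B_m\U^k\psi\|\le\|(1-P_m)\psi\|+C\E_m^{-1}\|\psi\|.
\]
Lemma \ref{norms} now yields $\sup_{k\in\Z}\|\U^k\psi\|_1\le C\|\psi\|_1$.

\smallskip\noindent
{\bf Construction of $\Psi$.} Let $\mathfrak a(u,v)$ be a Banach limit, as $k\to\infty$, of $\la H_0^{1/2}\U^ku,H_0^{1/2}\U^kv\ra$. This Hermitian form on $\HH^1$ is $\U$-invariant, and $\mathfrak a(u,u)\asymp\|u\|_1^2$. Its self-adjoint operator therefore has compact resolvent and commutes with $\U$. Let $\{e_j\}$ be a joint orthonormal eigenbasis, ordered so that $\mathfrak a(e_j,e_j)$ is nondecreasing.

Let $H_0h_j=\lambda_j^0h_j$ with $\{h_j\}$ orthonormal and $\lambda_j^0$ increasing. By the min-max principle, $\mathfrak a(e_j,e_j)\asymp\lambda_j^0$. So the unitary map $\Psi_0:h_j\mapsto e_j$ is an isomorphism of $\HH^1$. Choose $\lambda_j^\infty\in[\lambda_j^0,\lambda_j^0+\omega)$ with $\U e_j=e^{-\rmi T\lambda_j^\infty}e_j$, and put $H_\infty h_j=\lambda_j^\infty h_j$. Then
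\[
\Psi(\omega t):=U(t,0)\Psi_0e^{\rmi tH_\infty}
\]
is $T$-periodic in $t$. By \eqref{apriori} it has all the stated properties.\qed

\section{Estimates on eigenfunctions}\label{sec3}
In this section we prove Theorem \ref{gap}(i). We assume only $0\le\beta<\beta_*$. All constants are independent of $\phi$ and of the large number $\E=X^{2\ell}$.

\subsection{The Airy scale}
Put
\[
a=X^{-\frac{2\ell-1}3},\qquad N=X/a=a^2\E=X^{\frac{2\ell+2}3},\qquad\eta=X^{\beta-\beta_*}.
\]
Note that $\eta$ is a negative power of $N$. The substitution $x=ay$ turns $a^2H(\phi)$ into
\begin{equation}\label{scaled}
-\partial_y^2+v(y)+w(y,\phi),\qquad v(y)=a^2V(ay),\quad w(y,\phi)=a^2W(ay,\phi),
\end{equation}
with eigenvalues $\mu_j(\phi)=a^2\lambda_j(\phi)$. Expand $w=\sum_{k\in\Z^n}w_k(y)e^{\rmi k\cdot\phi}$. Fix $C_1$ so large that $v$ and $v+w$ are $\ge3N$ for $|y|\ge C_1N/2$, and let $\Lambda=[-C_1N,C_1N]$. Since $a^3X^{2\ell-1}=1$, assumptions A1 and A2 give
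\begin{equation}\label{vw}
\begin{gathered}
\sup_\Lambda(|v'|+|v''|)\le C,\qquad\sum_k\sup_\Lambda|w_k|\le C\eta,\\
\operatorname{sgn}(y)\,v'(y)\ge c\quad\text{wherever }v(y)\ge N/2.
\end{gathered}
\end{equation}
For $E\in[N,2N]$ let
\[
J=\{y:E-v(y)\ge1\},\qquad p=\sqrt{E-v}\quad\text{on }J.
\]
The set $J$ is an interval of length $\asymp N$ containing $0$. By \eqref{vw}, on $J$ we have $c(1+\operatorname{dist}(y,\partial J))\le p^2\le2N$. Hence
\begin{equation}\label{pint}
p\ge1,\qquad|p'|\le C/p,\qquad\int_Jp^{-3}dy\le C,\qquad\int_Jp^{-1}dy\asymp N^{1/2}.
\end{equation}

\subsection{The choice of the energy}
Consider the dyadic intervals $I=[iL,(i+1)L)$, where $i\in\Z$ and $L\in\{1,2,4,\dots\}$. Let $\mathcal D_E$ be the family of those that are maximal with the property $E-v\ge L^2$ on $I$. They are disjoint, have $L\le\sqrt{2N}$, and cover $J$ except for two end pieces of length at most $1$. The parent of $I\in\mathcal D_E$ contains a point where $E-v<4L^2$. As $v'$ is bounded, there is a constant $C_2$ with
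\begin{equation}\label{whit}
L\le\sqrt{E-v}\le C_2L\quad\text{on }I.
\end{equation}
For a fixed dyadic $I\subset\Lambda$, let $\Sigma_I$ be the set of $E$ for which \eqref{whit} holds. It is an interval, possibly empty, of length at most $C_2^2L^2$.

Write $y_0<y_1$ for the endpoints of $I$. For $E\in\Sigma_I$ and bounded $f$, define
\begin{gather*}
S(y)=\int_{y_0}^y\sqrt{E-v}\,dy',\qquad F(y,E)=\int_{y_0}^yf(y')e^{2\rmi S(y')}dy',\\
b_I(f,E)=L^{-1}|F(y_1,E)|+L^{-2}\int_I|F(y,E)|\,dy.
\end{gather*}

\begin{lemma}\label{good}
For large $\E$ there is $E\in[N,2N]$ such that
\[
\sum_{I\in\mathcal D_E}b_I(w(\cdot,\phi),E)\le1\qquad\text{for all }\phi\in\T^n.
\]
\end{lemma}
\begin{proof}
Fix $I$. For $y',y''\in I$, the $E$-derivative of $2(S(y')-S(y''))$ is $\int_{y''}^{y'}(E-v)^{-1/2}$. On $\Sigma_I$ it is monotone in $E$ and has modulus at least $|y'-y''|/(C_2L)$. Expanding the square and using Lemma \ref{vdc}, we get for every $y\in\bar I$
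\begin{align*}
\int_{\Sigma_I}|F(y,E)|^2dE&\le C\sup_I|f|^2\iint_{I\times I}\min\Big\{L^2,\frac L{|y'-y''|}\Big\}dy'dy''\\
&\le CL^2\log(2L)\sup_I|f|^2.
\end{align*}
By the Cauchy--Schwarz inequality,
\[
\int_{\Sigma_I}b_I(f,E)\,dE\le CL(\log2L)^{1/2}\sup_I|f|.
\]
Now set
\[
\mathcal B(E)=\sum_{k\in\Z^n}\sum_I\one_{\Sigma_I}(E)\,b_I(w_k,E),
\]
where $I$ runs over all dyadic intervals in $\Lambda$ with $1\le L\le\sqrt{2N}$. There are $O(\log N)$ lengths, and $O(N/L)$ intervals of length $L$. By \eqref{vw},
\[
\frac1N\int_N^{2N}\mathcal B(E)\,dE\le C\eta(\log N)^{3/2}.
\]
The right side tends to $0$, so $\mathcal B(E)\le1$ for some $E$. Since $b_I$ is a seminorm in $f$, the sum in the lemma is at most $\mathcal B(E)$ for every $\phi$.
\end{proof}

We fix this $E$ for the rest of the section.

\subsection{The amplitude of the eigenfunctions}
Let $u$ be a real normalized eigenfunction of \eqref{scaled} whose eigenvalue satisfies $|\mu-E|\le1$. On $J$ define $A>0$ and a continuous $\theta$ by
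\[
p^{1/2}u-\rmi p^{-1/2}u'=Ae^{\rmi\theta}.
\]
These functions are Lipschitz. With $\tilde w=w+E-\mu$ we have $u''=(\tilde w-p^2)u$. Hence, almost everywhere,
\begin{equation}\label{pruefer}
\frac{A'}A=\frac{p'}{2p}\cos2\theta-\frac{\tilde w}{2p}\sin2\theta,\qquad
\theta'=p-\frac{p'}{2p}\sin2\theta-\frac{\tilde w}{p}\cos^2\theta.
\end{equation}
In particular $|\theta'-p|\le C/p$.

\begin{lemma}\label{ampl}
One has $A^2\asymp N^{-1/2}$ on $J$. Moreover
\[
\int_Jp^{-1}\cos^2\theta\,dy\asymp N^{1/2},\qquad\int_{\R\setminus J}u^2dy\le CN^{-1/2}.
\]
\end{lemma}
\begin{proof}
Let $J'\subset J$ be any interval. We first bound $\int_{J'}A'/A$.

Suppose $|\gamma|\le Cp^{-2}$ and $|\gamma'|\le Cp^{-3}$ on $J$. Write $p=\theta'+O(1/p)$ and integrate by parts. By \eqref{pint},
\begin{equation}\label{smooth}
\Big|\int_{J'}\gamma\,p\,e^{2\rmi\theta}dy\Big|\le C+C\int_Jp^{-3}dy\le C.
\end{equation}
This applies to $\gamma=p^{-2}$ and to $\gamma=p'/p^2=-v'/(2p^3)$. It controls the terms of $A'/A$ that contain $E-\mu$ and $p'$.

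For the term containing $w$, take $I\in\mathcal D_E$ and let $\Xi=p^{-1}e^{2\rmi(\theta-S)}$. By \eqref{whit} and $|\theta'-S'|\le C/p$, we have $|\Xi|\le L^{-1}$ and $|\Xi'|\le CL^{-2}$ on $I$. With $F$ built from $f=w(\cdot,\phi)$, an integration by parts gives
\[
\Big|\int_I\frac wp\,e^{2\rmi\theta}dy\Big|=\Big|\int_I(\partial_yF)\,\Xi\,dy\Big|\le C\,b_I(w(\cdot,\phi),E).
\]
The interval $J'$ is a union of members of $\mathcal D_E$ and at most four further pieces, on each of which $\int p^{-1}\le1$. These pieces contribute $O(\eta)$. By Lemma \ref{good} we conclude that $|\int_{J'}A'/A|\le C$. Thus $A\asymp A(0)$ on $J$.

Next let $y_+$ be the right endpoint of $J$. There $p=1$, so $|u(y_+)|+|u'(y_+)|\le CA(0)$. By \eqref{vw} and the choice of $C_1$, there is $y_*=y_++O(1)$ such that $|v+w-\mu|\le C$ on $[y_+,y_*]$ and $v+w-\mu\ge1$ on $[y_*,\infty)$. Gronwall's lemma gives $|u|+|u'|\le CA(0)$ on $[y_+,y_*]$. Furthermore
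\[
\int_{y_*}^\infty u^2dy\le\int_{y_*}^\infty\big(u'^2+(v+w-\mu)u^2\big)dy=-u(y_*)u'(y_*)\le CA(0)^2.
\]
The left side of $J$ is treated in the same way, so $\int_{\R\setminus J}u^2\le CA(0)^2$.

Finally, \eqref{smooth} with $\gamma=p^{-2}$ gives
\[
\int_Jp^{-1}\cos^2\theta\,dy=\tfrac12\int_Jp^{-1}dy+O(1)\asymp N^{1/2}.
\]
Since $u=Ap^{-1/2}\cos\theta$ on $J$, we get $1=\|u\|^2\asymp A(0)^2N^{1/2}$.
\end{proof}

\begin{lemma}\label{repel}
For every $\phi$, distinct eigenvalues of \eqref{scaled} in $[E-1,E+1]$ differ by at least $cN^{-1/2}$.
\end{lemma}
\begin{proof}
Let $u_1,u_2$ be real normalized eigenfunctions for such eigenvalues $\mu,\mu'$, with variables $A_i,\theta_i$. On $J$,
\[
A_1A_2\sin(\theta_1-\theta_2)=u_1u_2'-u_1'u_2=(\mu-\mu')\int_{-\infty}^yu_1u_2.
\]
By Lemma \ref{ampl}, $|\sin(\theta_1-\theta_2)|\le s:=CN^{1/2}|\mu-\mu'|$ on $J$. We may suppose $s\le\frac12$. By continuity, after changing the sign of $u_2$ if needed, we can arrange that $|\theta_1-\theta_2|\le2s$ on all of $J$. Orthogonality, Lemma \ref{ampl} and \eqref{pint} then give
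\[
0=\int_\R u_1u_2\ge\int_J\frac{A_1A_2}p(\cos^2\theta_1-2s)\,dy-CN^{-1/2}\ge c-Cs-CN^{-1/2}.
\]
So $s$ is bounded below for large $N$.
\end{proof}

\subsection{Proof of Theorem \ref{gap}(i)}
Choose $j$ with $\mu_j(0)\le E<\mu_{j+1}(0)$. By \eqref{rel} and the min-max principle,
\[
|\mu_i(\phi)-\mu_i(0)|\le C\eta(1+\mu_i(0)/N)\qquad\text{for all }i.
\]
Therefore, for all $\phi$,
\begin{equation}\label{sides}
\mu_j(\phi)\le E+C\eta,\qquad\mu_{j+1}(\phi)\ge E-C\eta.
\end{equation}
If both eigenvalues lie in $[E-1,E+1]$, Lemma \ref{repel} applies. Otherwise \eqref{sides} shows that they differ by at least $\frac12$. In both cases
\[
\lambda_{j+1}(\phi)-\lambda_j(\phi)\ge ca^{-2}N^{-1/2}=cX^{\ell-1}.
\]

It remains to locate the gap. For a fixed nonzero $\chi\in C_c^\infty$ and $\lambda\ge1$, we have $\|(H(\phi)-\lambda)(\chi e^{\rmi\sqrt\lambda x})\|\le C\sqrt\lambda$. So for large $\E$ the operator $H(\phi)$ has an eigenvalue in $[0.5\E,0.9\E]$ and one in $[2.1\E,3\E]$. Since $a^{-2}E\in[\E,2\E]$, \eqref{sides} shows that the first has index at most $j$ and the second has index at least $j+1$. Hence $\lambda_j(\phi)\ge\E/2$ and $\lambda_{j+1}(\phi)\le3\E$.\qed

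\section{Unstable solutions}\label{sec4}
We construct a wave packet that stays at the bottom of one well of the potential while the well moves to infinity. The construction follows the pattern of semiclassical wave packet expansions \cite{Hag}, with a negative power of $t$ as the small parameter.

Under the assumptions of Theorem \ref{thm3} we have $\sigma>1$. The reflection $x\mapsto-x$ preserves A1 and changes the sign of $\omega$. A shift of time by $T/2$ changes the sign of $\epsilon$. So we may assume that $\omega>0$ and that the full potential is
\[
Q(x,t)=V(x)-b(x)\cos(\Theta(x)-\omega t),\qquad b=|\epsilon|\la x\ra^\beta,\quad\Theta=\kappa x\la x\ra^{\sigma-1}.
\]
Since $\sigma\ge2\ell-\beta$,
\begin{equation}\label{Qder}
|\partial_x^kQ(x,t)|\le C_k\la x\ra^{\beta+k(\sigma-1)},\qquad k\ge1.
\end{equation}

\subsection{The moving well}
We have $\Theta'\ge\kappa\la x\ra^{\sigma-1}$, so the assumptions give $|V'|\le\frac12b\Theta'$ for large $x$. For such $x$ put
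\[
\vartheta(x)=\arctan\frac{b'}{b\Theta'}-\arcsin\frac{V'}{\sqrt{(b\Theta')^2+b'^2}}.
\]
Then $|\vartheta|\le\pi/4$, $\vartheta^{(k)}=O(x^{-k})$, and $V'-b'\cos\vartheta+b\Theta'\sin\vartheta=0$. For $t\ge t_0$, with $t_0$ large, define $q(t)$ by
\[
\Theta(q)-\vartheta(q)=\omega t.
\]
Then $\partial_xQ(q(t),t)=0$, $\ q\asymp t^{1/\sigma}$ and $\dot q\asymp q^{1-\sigma}$.

Let $S^s$ be the class of smooth functions of $t\ge t_0$ with $|\partial_t^kf|\le C_kq^st^{-k}$ for all $k$. Implicit differentiation gives $q\in S^1$. Hence $Q_k(t):=(\partial_x^kQ)(q(t),t)$ belongs to $S^{\beta+k(\sigma-1)}$ for $k\ge1$, and
\[
Q_2=(b\Theta'^2\cos\vartheta)(q)+O(q^{\beta+\sigma-2})\asymp q^{\beta+2\sigma-2}.
\]
Set
\[
\Omega=(Q_2/2)^{1/2},\qquad r=\frac\beta2+\sigma-1,\qquad\nu=\frac12\Big(1+\frac\beta2-\sigma\Big).
\]
Then $\Omega\in S^r$ and $\Omega\asymp q^r$. The hypothesis $\sigma<1+\beta/2$ says that $\nu>0$. Note also that $2\nu<r<\beta$.

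\subsection{An approximate solution}
Write $Q_0(t)=Q(q(t),t)$ and $z=\Omega^{1/2}(x-q)$. For functions $e(t)$ and $\varphi(z,t)$ to be chosen, let
\begin{gather*}
\Phi(x,t)=m(x,t)\,\varphi(z,t),\\
m=\Omega^{1/4}\exp\Big(\frac{\rmi\dot q}2(x-q)-\rmi\int_{t_0}^t\Big(Q_0-\frac{\dot q^2}4+\Omega(1+e)\Big)dt'\Big).
\end{gather*}
Fix a large integer $K$. A direct computation, with Taylor's formula for $Q$ at $x=q$, gives
\begin{equation}\label{resid}
(H-\rmi\partial_t)\Phi=m\,\Omega\,(\mathcal R+\rho\varphi),\qquad
\mathcal R:=(\mathcal N+\mathcal P-\rmi\Omega^{-1}\partial_t-e)\varphi.
\end{equation}
Here $\mathcal N=-\partial_z^2+z^2-1$,
\[
\mathcal P=\frac{\ddot q}{2\Omega^{3/2}}z-\frac{\rmi\dot\Omega}{2\Omega^2}\Big(z\partial_z+\frac12\Big)+\sum_{k=3}^{K+1}\frac{Q_k}{k!\,\Omega^{1+k/2}}z^k,
\]
and $\rho$ is the Taylor remainder divided by $\Omega$. The three kinds of coefficients in $\mathcal P$ belong to $S^{1-2\sigma-3r/2}$, $S^{-r-\sigma}$ and $S^{-(k-2)\nu}$. So all of them lie in $S^{-\nu}$. Also $\Omega^{-1}\partial_t$ maps $S^s$ into $S^{s-\nu}$. From \eqref{Qder} and $\la x\ra\le Cq\la z\ra$ we get
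\begin{equation}\label{taylor}
|\rho|+|\partial_z\rho|\le C_Kq^{-K\nu}\la z\ra^{C_K}.
\end{equation}

Let $\mathcal F^s$ be the space of finite linear combinations of Hermite functions of $z$ with coefficients in $S^s$. Let $\varphi_0=\pi^{-1/4}e^{-z^2/2}$.

\begin{lemma}\label{wkb}
There are $e\in S^{-\nu}$ and $\varphi\in\varphi_0+\mathcal F^{-\nu}$ such that $\mathcal R\in\mathcal F^{-K\nu}$. If $K$ is large, $\int_{t_0}^\infty\Omega\operatorname{Im}e\,dt$ converges.
\end{lemma}
\begin{proof}
For $\varphi=\varphi_0$ and $e=0$ we have $\mathcal R\in\mathcal F^{-\nu}$. Suppose $\mathcal R\in\mathcal F^{-k\nu}$ with $k\ge1$. Write $\mathcal R=c(t)\varphi_0+\mathcal N\xi$ with $c\in S^{-k\nu}$ and $\xi\in\mathcal F^{-k\nu}$. Replace $\varphi$ by $\varphi-\xi$ and $e$ by $e+c$. The new residual is
\[
c(\varphi_0-\varphi+\xi)-(\mathcal P-\rmi\Omega^{-1}\partial_t-e)\xi\in\mathcal F^{-(k+1)\nu}.
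\]
This proves the first claim by induction.

The operator $\mathcal N+\mathcal P$ is symmetric in $L^2(dz)$. Taking the imaginary part of $\la\varphi,\mathcal R\ra$ therefore gives
\[
\Omega\operatorname{Im}e=-\partial_t\log\|\varphi\|+O(q^{r-K\nu}).
\]
Since $\|\varphi\|\to1$, the second claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
By Lemma \ref{wkb}, $|m|\Omega^{-1/4}$ tends to a positive limit. Hence for large $t$
\begin{equation}\label{size}
\|\Phi(t)\|\asymp1,\qquad|\Phi(x,t)|\le C\Omega^{1/4}e^{-z^2/4},\qquad\|\Phi(t)\|_1\asymp q^\ell.
\end{equation}
The last estimate uses $\|\partial_x\Phi\|\le Cq^{r/2}$ and $r<2\ell$. By \eqref{resid} and \eqref{taylor},
\[
\|(H-\rmi\partial_t)\Phi\|_1\le C_Kq^{\ell+r-K\nu}.
\]
Take $K$ large. By \eqref{apriori}, the integral in
\[
\psi(t):=\Phi(t)+\rmi\int_t^\infty U(t,s)(H(\omega s)-\rmi\partial_s)\Phi(s)\,ds
\]
converges in $\HH^1$ and tends to $0$ in $\HH^1$ as $t\to\infty$. Moreover $\psi(t)=\lim_{s\to\infty}U(t,s)\Phi(s)$, so $\psi$ is an exact solution. We extend it to all times by the propagator. By \eqref{size}, $\|\psi(t)\|_1\asymp q^\ell\asymp t^{\ell/\sigma}$.

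Fix an integer $k\ne0$. As $t\to\infty$,
\[
\Omega(t)^{1/2}|q(t+kT)-q(t)|\asymp q^{r/2+1-\sigma}=q^\nu\to\infty.
\]
So \eqref{size} gives $\la\Phi(t),\Phi(t+kT)\ra\to0$. By unitarity,
\[
\la\psi(0),\U^k\psi(0)\ra=\lim_{j\to\infty}\la\psi(jT),\psi((j+k)T)\ra=0.
\]
Thus the spectral measure of $\psi(0)\ne0$ is a positive multiple of Lebesgue measure on the circle.\qed

\subsection{Proof of Theorem \ref{gap}(ii)}
Repeat the induction of Lemma \ref{wkb} without $\partial_t$ and without the first two terms of $\mathcal P$. Now $e$ and $\varphi$ are real. The function $\Phi^0=\Omega^{1/4}\varphi(z,t)$ and the continuous function $\lambda(t)=Q_0+\Omega(1+e)\asymp q^{2\ell}$ satisfy
\[
\|(H(\omega t)-\lambda(t))\Phi^0\|\le C_Kq^{r-K\nu}\|\Phi^0\|.
\]
The midpoint of $\lambda_j(\omega t)$ and $\lambda_{j+1}(\omega t)$ is continuous, periodic in $t$, and at least $cj$. For large $j$ it therefore equals $\lambda(t)$ at some $t\ge t_0$, and there $q^{2\ell}\ge c'j$. At that time half the gap is the distance from $\lambda(t)$ to the spectrum, which is at most $C_Kq^{r-K\nu}$. Since $K$ is arbitrary, the claim follows.\qed

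\section{Appendix}
The first lemma is the $\sin\theta$ theorem of Davis and Kahan \cite{DaK}.

\begin{lemma}\label{angle}
Let $H$ and $G$ be self-adjoint, with $G$ bounded. Let $\mathcal I$ be a bounded interval and $\mathcal S$ a Borel set at distance at least $d>0$ from $\mathcal I$. Then $\|\one_{\mathcal S}(H-G)\one_{\mathcal I}(H)\|\le\|G\|/d$.
\end{lemma}
\begin{proof}
Let $c$ and $r$ be the center and the radius of $\mathcal I$, and let $F$ be the product of the two projections. Then
\[
(r+d)\|F\|\le\|(H-G-c)F\|\le r\|F\|+\|G\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{meas}
Let $Z(\tau)$ be a $C^1$ family of unitary $r\times r$ matrices on a compact interval $\mathcal I$. Suppose $\E\le\rmi Z^*Z'\le C_0\E$ with $\E\ge1$. Then for $0<\gamma\le\frac12$,
\[
\operatorname{meas}\{\tau:\operatorname{dist}(1,\operatorname{spec}Z(\tau))\le\gamma\}\le C(C_0,|\mathcal I|)\,r\gamma\log(1/\gamma).
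\]
\end{lemma}
\begin{proof}
Let $D=\rmi Z^*Z'$. For $k\in\Z$ we have $(\operatorname{tr}Z^k)'=-\rmi k\operatorname{tr}(Z^kD)$. Hence $|\int_{\mathcal I}\operatorname{tr}(Z^kD)\,d\tau|\le2r/|k|$ for $k\ne0$. On the unit circle define
\[
f(z)=\frac{\gamma^2}{|1-(1-\gamma)z|^2}=\frac\gamma{2-\gamma}\sum_{k\in\Z}(1-\gamma)^{|k|}z^k.
\]
Summing the series gives
\[
\int_{\mathcal I}\operatorname{tr}(f(Z)D)\,d\tau\le r\gamma\big(C_0\E|\mathcal I|+4\log(1/\gamma)\big).
\]
We have $f\ge0$ everywhere, and $f\ge\frac14$ where $|z-1|\le\gamma$. So the integrand is nonnegative, and it is at least $\E/4$ on the set in question.
\end{proof}

The last lemma is due to van der Corput; see \cite[Chapter VIII, Proposition 2]{St}.

\begin{lemma}\label{vdc}
Let $f$ be real and smooth on a bounded interval $\mathcal I$, with $f'$ monotone and $|f'|\ge\lambda>0$. Then $|\int_{\mathcal I}e^{\rmi f}|\le C/\lambda$, where $C$ is an absolute constant.
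\end{lemma}

\end{document}
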